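\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Trigonal minimal surfaces: elementary proofs]
{Trigonal minimal surfaces in flat tori:\\ elementary proofs of Shoda's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoda proved that a trigonal minimal surface in a flat $3$-torus has genus $1$ (mod $3$).
He also found one of genus $10$ in a flat $4$-torus which is null-homologous and has a dense
family of associate surfaces, although its symmetry is reducible. We give short elementary
proofs of both theorems. The first holds because three null vectors in $\C^3$ with sum zero
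are proportional. The second needs one integral along an arc and one diagonal Gram matrix,
and neither has to be evaluated.
\end{abstract}
\maketitle

\section{Introduction}

Let $M_g$ be a compact connected Riemann surface of genus $g$, and let $\R^n/\Lambda$ be a
flat torus. We consider conformal minimal immersions $f:M_g\to\R^n/\Lambda$ which are full,
meaning that no translate of a proper subtorus contains the image. The only fact about minimal
surfaces that we need is the classical one below (p.~884 of \cite{Me}).

\begin{thm}[Weierstrass representation]
Up to translation, the conformal minimal immersions $M_g\to\R^n/\Lambda$ are exactly the maps
\[
f(p)=\Re\int_{p_0}^p\Psi \pmod\Lambda,\qquad \Psi=(\omega_1,\dots,\omega_n)^T,
\]
where the $\omega_k$ are holomorphic differentials such that
\begin{align}
&\Psi\text{ vanishes nowhere},\label{regular}\\
&\Psi\cdot\Psi=\omega_1^2+\dots+\omega_n^2=0,\label{null}\\
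&\Re\int_\gamma\Psi\in\Lambda\quad\text{for all }\gamma\in H_1(M_g,\Z).\label{period}
\end{align}
\end{thm}

The dot always denotes the complex bilinear product. By \eqref{regular} and \eqref{null},
$G=[\Psi]$ is a holomorphic map into the quadric $\{v\cdot v=0\}\subset\C P^{n-1}$, the Gauss
map. Replacing $\Psi$ by $e^{i\theta}\Psi$ gives the associate surface $f_\theta$, which is
said to be well-defined if it satisfies \eqref{period} for some lattice $\Lambda_\theta$.
The conjugate surface is $f_{\pi/2}$.

Meeks showed that hyperelliptic minimal surfaces in flat $3$-tori have odd genus (Theorem 3.3
of \cite{Me}). Shoda \cite{Sh1} found the analogue for trigonal surfaces, that is,
non-hyperelliptic surfaces with a holomorphic map of degree $3$ onto the sphere.

\begin{main}[Shoda]
If a trigonal Riemann surface of genus $g$ admits a conformal minimal immersion into a flat
$3$-torus, then $g=3r+1$ for an integer $r\geq1$.
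\end{main}

The proof in \cite{Sh1} passes to the spinor representation. It then quotes the uniqueness of
the trigonal pencil for $g>4$ and the classification of special linear series on trigonal
curves, which goes back to Maroni (see \cite{CKM}). The proof in Section 2 replaces all three
by the fact that the sphere has no nonzero holomorphic differential, followed by linear
algebra in $\C^3$.

\begin{rem}
The ideas behind Section 2 are classical in the theory of curves. Summing a differential over
the fibres of a map is the trace argument from Abel's theorem (Chapter VIII of \cite{Mi}). The
linear algebra is a form of the observation, familiar from the Enriques--Babbage theorem, that
a quadric through a trigonal canonical curve contains its trisecant lines (Chapter III of
\cite{ACGH}). Shoda returned to topological restrictions on hyperelliptic and trigonal minimal
surfaces in \cite{Sh2}, through a notion of reducibility. We know that paper only from its
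abstract and make no comparison with its proofs.
\end{rem}

We turn to codimension two. A symmetry group of $f$ is a group of automorphisms of $M_g$ which
extend, through $f$, to affine transformations of the torus. We say that $f$ has only reducible
symmetry if, for every such group, the linear parts act reducibly on $\R^n$. Nagano and Smyth
\cite{NS} deduced homological triviality, and the existence of associate surfaces, from
hypotheses that include irreducible symmetry. The second theorem of \cite{Sh1} shows that these
conclusions can hold without it.

\begin{main}[Shoda]
Some trigonal Riemann surface $M_{10}$ of genus $10$ has a full conformal minimal immersion
$f$ into a flat $4$-torus such that
\begin{enumerate}
\item[(i)] the conjugate surface $f_{\pi/2}$ is well-defined;
\item[(ii)] $f_\theta$ is well-defined for all $e^{i\theta}$ in a countable dense subset of
$S^1$;
\item[(iii)] $f$ is homologous to $0$ in the torus and has only reducible symmetry.
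\end{enumerate}
\end{main}

In Section 3 we prove this for Shoda's own surface. The automorphisms we use, and the idea of
integrating over the unit circle, also come from \cite{Sh1}. What changes is the verification.
Shoda computes the periods one component at a time, proves a relation between two of them, and
reduces a $4\times20$ period matrix by explicit integer matrices. We measure the angle from the
midpoint of each arc, which shows at once that all periods are Eisenstein integers after a real
scaling of the axes. This gives \eqref{period}, (i) and (ii) together. For (iii), Shoda computes
six $2$-forms and determines the maximal symmetry group. We read both assertions off the Gram
matrix of $\Psi$. The values of the periods and the maximal symmetry group are thus not needed,
and we do not compute them.

\section{The obstruction in $3$-dimensional flat tori}

\begin{proof}[Proof of Main Theorem 1]
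Let $h:M_g\to\C P^1$ have degree $3$, and let $s_1,s_2,s_3$ be its local inverses away from the
branch values. The sum $\sum_j s_j^*\Psi$ does not depend on their numbering, so it is a
$\C^3$-valued holomorphic differential on the complement of the branch values. Near a branch
value $b$ it is the differential of the bounded single-valued function $\sum_jF\circ s_j$,
where $F$ is a primitive of $\Psi$ near the finite set $h^{-1}(b)$. It therefore extends
holomorphically to the whole sphere, and so it is zero.

Fix a regular value of $h$ and a local coordinate $z$ there, and write $s_j^*\Psi=v_j\,dz$ at
that point. The vectors $v_j\in\C^3$ are nonzero by \eqref{regular}, and
\[
v_1+v_2+v_3=0,\qquad v_j\cdot v_j=0 .
\]
Hence $2\,v_1\cdot v_2=v_3\cdot v_3=0$. The span $W$ of $v_1$ and $v_2$ thus satisfies
$W\subset W^\perp$, so $\dim W\leq3-\dim W$ and $W$ is a line. It also contains $v_3$. This
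proves that \emph{$G$ is constant on each unramified fibre of $h$}.

It remains to count. We have $g\geq2$, since genus $0$ contradicts \eqref{regular}, while in
genus $1$ the map $f$ is affine and so is not full. The map $G$ takes values in a conic, and it
pulls a general line back to the divisor of a holomorphic differential. Hence $2\deg G=2g-2$.
A general fibre of $G$ therefore consists of $g-1\geq1$ distinct points and avoids the finitely
many ramified fibres of $h$. By the previous paragraph it is a disjoint union of three-point
fibres of $h$. Thus $g-1=3r$ with $r\geq1$.
\end{proof}

\section{The example in a $4$-dimensional flat torus}

We describe the surface in 3.1 and prove \eqref{period}, (i) and (ii) in 3.2. The two halves of
(iii) follow in 3.3 and 3.4.

\subsection{Construction}

Following \cite{Sh1}, let $M=M_{10}$ be the compact Riemann surface of $w^3=z^{12}-1$, and put
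\[
\eta_k=\frac{z^k\,dz}{w^2},\qquad
\Psi=\bigl(\eta_0-\eta_6,\ i(\eta_0+\eta_6),\ \eta_5+\eta_1,\ i(\eta_5-\eta_1)\bigr)^T .
\]
The function $z$ has degree $3$. It is totally ramified over the twelfth roots of unity and
unramified elsewhere, so $M$ has genus $10$ by the Riemann--Hurwitz formula. The form
$\eta_0=dw/(4z^{11})$ is holomorphic and nonzero where $z$ is finite. At the three points over
$\infty$ it vanishes to order $6$, while $z$ and $w$ have poles of orders $1$ and $4$. Hence
$\eta_0,\dots,\eta_6$ and $w\eta_0$ are holomorphic, and $\eta_0,\eta_6$ have no common zero.
This gives \eqref{regular}, and \eqref{null} is the identity
$\Psi\cdot\Psi=4(\eta_1\eta_5-\eta_0\eta_6)=0$.

A hyperelliptic involution would change the sign of every holomorphic differential. It would
then fix $z=\eta_1/\eta_0$ and $w=(w\eta_0)/\eta_0$, and so be the identity. Thus $M$ is
trigonal.

\subsection{Periods}

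Let $E=\Z[e^{2\pi i/3}]$ be the ring of Eisenstein integers. It contains $i\sqrt3$ and the
sixth roots of unity, and $\Re E=\frac12\Z$.

\begin{lem}\label{eisenstein}
There is an invertible real diagonal matrix $D$ such that $\int_\gamma\Psi\in D\,E^4$ for every
$\gamma\in H_1(M,\Z)$.
\end{lem}

\begin{proof}
All branch values of $z$ lie on the unit circle, so the complement of the graph
$\{|z|=1\}\subset M$ consists of six open discs. Every cycle is therefore homologous to an
integer combination of edges of this graph, and it suffices to integrate along one edge
$\sigma$. Parametrize it by
\[
z=e^{it},\qquad t=m+s,\qquad |s|<\pi/12,
\]
where the midpoint $m$ is an odd multiple of $\pi/12$. Along $\sigma$ we have
\[
(z^4/w^2)^3=(z^6-z^{-6})^{-2}=-(2\cos6s)^{-2}.
\]
So $2z^4/w^2=\varepsilon\mu(s)$, where $\mu(s)=2(2\cos6s)^{-2/3}$ and $\varepsilon$ is a
constant with $\varepsilon^3=-1$. Since $\eta_k=i\,e^{i(k-3)t}(z^4/w^2)\,dt$, this gives
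\[
\Psi=\varepsilon\,(\sin3t,\ -\cos3t,\ i\cos2t,\ -i\sin2t)^T\mu(s)\,ds .
\]
The weight $\mu$ is positive, integrable and \emph{even}. Hence, for $k=2,3$,
\[
\int_{-\pi/12}^{\pi/12}e^{ik(m+s)}\mu(s)\,ds=c_k\,e^{ikm},\qquad
c_k=\int_{-\pi/12}^{\pi/12}\cos(ks)\,\mu(s)\,ds>0 .
\]
With $D=\diag\bigl(c_3/\sqrt2,\ c_3/\sqrt2,\ c_2/2,\ c_2/(2\sqrt3)\bigr)$, which does not
depend on $\sigma$, we obtain
\[
\int_\sigma\Psi=\varepsilon D\,
\bigl(\sqrt2\sin3m,\ -\sqrt2\cos3m,\ 2i\cos2m,\ -2i\sqrt3\sin2m\bigr)^T .
\]
The first two entries in parentheses are $\pm1$, because $3m$ is an odd multiple of $\pi/4$.
The last two lie in $i\sqrt3\,\Z$, because $2m$ is an odd multiple of $\pi/6$. As
$\varepsilon\in E$, the lemma follows.
\end{proof}

Now let $e^{i\theta}=\lambda/|\lambda|$ with $0\neq\lambda\in E$. Since $E$ is a ring,
Lemma \ref{eisenstein} gives
\[
\Lambda_\theta:=\Bigl\{\Re\int_\gamma e^{i\theta}\Psi\ :\ \gamma\in H_1(M,\Z)\Bigr\}
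\subset\frac1{2|\lambda|}\,D\,\Z^4 ,
\]
so the group $\Lambda_\theta$ is discrete. If $u\in\R^4$ is orthogonal to it, then
$\Re\int e^{i\theta}u\cdot\Psi$ is a single-valued harmonic function on $M$, hence constant.
Then $u\cdot\Psi=0$, and $u=0$ because the components of $\Psi$ are linearly independent. So
$\Lambda_\theta$ is a lattice, and $f_\theta:M\to\R^4/\Lambda_\theta$ is a conformal minimal
immersion. It is full because its periods span $\R^4$.

The choice $\lambda=1$ defines $f$ and $\Lambda=\Lambda_0$, and $\lambda=i\sqrt3$ proves (i).
The directions of the nonzero points of the plane lattice $E$ form a countable dense subset of
$S^1$, which proves (ii).

\subsection{Homological triviality}

The Hermitian product $\langle\omega,\omega'\rangle=i\int_M\omega\wedge\overline{\omega'}$ on
holomorphic differentials is invariant under all automorphisms of $M$. Let
$H=(\langle\omega_j,\omega_k\rangle)$ be the Gram matrix of the components of $\Psi$.

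\begin{lem}\label{gram}
$H=\diag(a,a,b,b)$ with $a>b>0$.
\end{lem}

\begin{proof}
The automorphism $(z,w)\mapsto(e^{\pi i/6}z,w)$ multiplies $\eta_0,\dots,\eta_6$ by distinct
roots of unity, so these forms are mutually orthogonal. The automorphism
$(z,w)\mapsto(1/z,-w/z^4)$ pulls $\eta_k$ back to $-\eta_{6-k}$, so
$\|\eta_k\|=\|\eta_{6-k}\|$. Thus $H$ has the stated form, with
$a=\|\eta_0\|^2+\|\eta_6\|^2$ and $b=\|\eta_1\|^2+\|\eta_5\|^2$. Finally,
\[
a-b=\int_M(1-|z|^2)(1-|z|^{10})\;i\,\eta_0\wedge\overline{\eta_0}>0,
\]
since the two factors in parentheses have the same sign.
\end{proof}

In particular $H$ is real. For the coordinates $x^1,\dots,x^4$ of $\R^4$ we get
\[
\int_Mf^*(dx^j\wedge dx^k)=\int_M\Re\omega_j\wedge\Re\omega_k=\tfrac12\,\Im H_{jk}=0 .
\]
The forms $dx^j\wedge dx^k$ span $H^2(\R^4/\Lambda,\R)$, and the homology of a torus has no
torsion. Hence $f_*[M]=0$ in $H_2(\R^4/\Lambda,\Z)$.

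\subsection{Symmetry}

We show that every symmetry commutes with $H$ and then pass to eigenspaces, as in Schur's
lemma.

\begin{lem}\label{planes}
Suppose that an automorphism $\phi$ of $M$ extends, through $f$, to an affine transformation
with linear part $A$. Then $A$ preserves the planes $\R^2\times\{0\}$ and $\{0\}\times\R^2$.
\end{lem}

\begin{proof}
Taking $(1,0)$-parts in $\phi^*df=A\,df$ gives $\phi^*\Psi=A\Psi$. The invariance of the
Hermitian product and \eqref{null} now yield
\[
AHA^T=H,\qquad \Psi^T(A^TA)\Psi=0 .
\]
The ten products $\eta_k\eta_l=z^{k+l}\eta_0^2$ with $k\leq l$ in $\{0,1,5,6\}$ have exponents
\[
0,\ 1,\ 2,\ 5,\ 6,\ 6,\ 7,\ 10,\ 11,\ 12 .
\]
They span a space of dimension nine, so \eqref{null} is, up to a factor, the only quadratic
relation among the components of $\Psi$. Hence $A^TA=cI$, and $c=1$ because $A$ is real and
$AHA^T=H$ forces $\det A=\pm1$. Thus $AH=HA$, and $A$ preserves the eigenspaces of $H$. By
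Lemma \ref{gram}, these are the two planes in the statement.
\end{proof}

By Lemma \ref{planes}, every symmetry group of $f$ acts reducibly on $\R^4$. Together with 3.3
this proves (iii), and Main Theorem 2 follows.

\end{document}
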